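\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\poly}{poly}
\allowdisplaybreaks

\title{Sharp Thresholds for Equilibrium Computation under Risk Aversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Risk-averse quantal response equilibria (RQE) can be computed efficiently in every game once the players are sufficiently cautious and noisy. For two players with risk parameters $\tau_i$ and temperatures $\epsilon_i$, Mazumdar, Panaganti and Shi proved this when $\epsilon_1\epsilon_2\tau_1\tau_2\ge1$, and Zhang and Mazumdar lowered the constant to $1/16$. We determine the exact range of tractability for any fixed number of players, with a KL or reverse KL penalty and logit or log-barrier responses. With log-barrier responses no condition is needed: there is a fully polynomial approximation scheme for every fixed choice of positive parameters. With logit responses we give an explicit condition under which such a scheme exists, and prove PPAD-hardness whenever it fails. We also find the exact condition for uniqueness. For two players with entropic risk and log-barrier responses, the threshold for uniqueness is $1/64$ and the threshold for computation to exponential accuracy is $1/144$. All results extend to finite-horizon Markov games.
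\end{abstract}

\noindent\textbf{Keywords:} risk aversion, quantal response, equilibrium computation, PPAD, Markov games.

\section{Introduction}

A learning algorithm for a strategic environment needs a target that can be computed. Nash equilibrium fails this test already for two players \cite{CDT}. Mazumdar, Panaganti and Shi \cite{MPS} proposed a way around this that restricts the agents and leaves the game arbitrary. Player $i$ is averse to the randomness of the opponents' actions, to a degree $\tau_i$, and responds noisily, at a temperature $\epsilon_i$. The resulting solution concept is the risk-averse quantal response equilibrium (RQE).

Write $\kappa_i=\epsilon_i\tau_i$. The main theorem of \cite{MPS} is specialized there to two models: entropic risk (a KL penalty) with log-barrier responses, and a reverse KL penalty with logit responses. In both, it makes RQE tractable in all two-player games when $\kappa_1\kappa_2\ge1$. The best condition we know of is $\kappa_1\kappa_2>1/16$, due to Zhang and Mazumdar \cite{ZM26}. These conditions are only sufficient. Since caution and noise both move an agent away from maximizing its reward, one would like to know how much of them is necessary. We answer this question, with the two-player results shown in Table~\ref{tab}.

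\begin{table}[h]
\centering
\begin{tabular}{llcccc}
\toprule
Response & Penalty & $g_i$ & Condition in \cite{ZM26} & Unique in all games & Tractable in all games\\
\midrule
log-barrier & KL & $\sqrt{8\kappa_i}$ & $\kappa_1\kappa_2>1/16$ & iff $\kappa_1\kappa_2\ge1/64$ & always\\
log-barrier & reverse KL & $8\kappa_i$ & none stated & iff $\kappa_1\kappa_2\ge1/64$ & always\\
logit & reverse KL & $4\kappa_i$ & $\kappa_1\kappa_2>1/16$ & iff $\kappa_1\kappa_2\ge1/16$ & iff $\kappa_1\kappa_2\ge1/16$\\
logit & KL & $0$ & none stated & never & never\\
\bottomrule
\end{tabular}
\caption{Results for two players. For $n$ players, each condition in the last two columns becomes $\sum_i(1+g_i)^{-1}\le1$. Intractability means PPAD-hardness.}\label{tab}
\end{table}

\paragraph{Contributions:}
Section~\ref{sec:matrix} sets up the four models and compares best responses in a way that does not involve the payoffs. Section~\ref{sec:main} states the results. Theorem~\ref{thm:main} classifies tractability for every number of players and all parameter values, boundary cases included. Theorem~\ref{thm:unique} does the same for uniqueness. Theorem~\ref{thm:exact} locates a further threshold, at $\kappa_1\kappa_2=1/144$, for running times polynomial in the number of digits of accuracy. Section~\ref{sec:markov} treats Markov games. The proofs of the theorems are in the appendices.

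\subsection{Related Works}

\paragraph{Tractability of RQE.}
The proof in \cite{MPS} gives each player an adversary and shows that coarse correlated equilibria of the enlarged game average to RQE. Zhang and Mazumdar \cite{ZM25,ZM26} instead prove that the enlarged game is monotone, which yields uniqueness and convergent algorithms. The cancellation of payoffs in Lemma~\ref{lem:compare} comes from these works. We use it to estimate the best-response map in distances adapted to each model. Entropic risk with logit responses is used in recent learning algorithms \cite{GHMR,QZLM}. Our results show that a guarantee for that model must involve the payoffs, for instance through their range.

\paragraph{Complexity of equilibria.}
Robust Nash equilibria, which have no quantal response, are PPAD-hard to compute \cite{MAX}. We know of no earlier hardness result for RQE with fixed parameters. Our first reduction starts from the threshold games of Papadimitriou and Peng \cite{PP}, in the form studied by Deligkas et al.\ \cite{DFHM}. Our second uses Mehta's simulation of circuits by linear programs \cite{Mehta} and a hardness result of Deligkas, Fearnley and Savani \cite{DFS}. The log-barrier results parallel those for games of fixed rank, which can be approximated by a search over boundedly many parameters \cite{KT} but are hard to solve exactly \cite{Mehta}. Our payoff matrices have arbitrary rank.

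\paragraph{Notations:}
$\Delta(\cA)$ is the set of distributions on $\cA$, $\|\cdot\|$ is the Euclidean norm, and $\osc u=\max u-\min u$. Scalar functions act on vectors coordinatewise. For fully mixed $x,x'$ we put
\[
h(x,x')=\|\sqrt x-\sqrt{x'}\|^2,\quad d(x,x')=\osc(\log x-\log x'),\quad J(x,x')=\langle x-x',\log x-\log x'\rangle .
\]
These are the squared Hellinger distance, Hilbert's projective metric, and the symmetrized KL divergence.

\section{Matrix Games}\label{sec:matrix}

There are $n\ge2$ players. Player $i$ has an action set $\cA_i$ of size $A_i\ge2$ and a payoff matrix $R_i$, whose columns are indexed by $\cA_{-i}=\prod_{j\ne i}\cA_j$. For a profile $\pi$, we write $\pi_{-i}$ for the product distribution $\bigotimes_{j\ne i}\pi_j$.

\subsection{Risk Aversion and Bounded Rationality}

We use the aggregate risk aversion of \cite{MPS}, in which a convex risk measure \cite{FS} is applied to the opponents' joint action. The cost of a strategy $x$ against $y=\pi_{-i}$ is
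\begin{equation}\label{eq:cost}
f_i(x,y)=\max_{p\in\Delta(\cA_{-i})}\Big\{-x^TR_ip-\frac1{\tau_i}D(p,y)\Big\}+\epsilon_i\nu(x).
\end{equation}
The penalty is either \emph{KL}, $D(p,y)=\KL(p\|y)$, or \emph{reverse KL}, $D(p,y)=\KL(y\|p)$. For KL the maximum equals the entropic risk $\tau_i^{-1}\log\sum_by_be^{-\tau_i(R_i^Tx)_b}$. The regularizer is either $\nu(x)=\sum_ax_a\log x_a$ (\emph{logit} responses) or $\nu(x)=-\sum_a\log x_a$ (\emph{log-barrier} responses). Both make every best response fully mixed, so we consider only fully mixed profiles.

\begin{definition}
A fully mixed profile $\pi$ is a $\delta$-RQE if $f_i(\pi_i,\pi_{-i})\le\min_xf_i(x,\pi_{-i})+\delta$ for all $i$. An RQE is a $0$-RQE.
\end{definition}

\subsection{Best Responses}

For fully mixed $y$, the function $f_i(\cdot,y)$ has a unique minimizer $x=B_i(y)$. The corresponding maximizer $p$ in \eqref{eq:cost}, which we call the \emph{adversary}, is unique and fully mixed. The pair is characterized by
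\begin{equation}\label{eq:kkt}
\epsilon_i\nabla\nu(x)-R_ip\in\R\one,\qquad \tau_iR_i^Tx+\nabla_pD(p,y)\in\R\one .
\end{equation}
The map $B(\pi)=(B_i(\pi_{-i}))_i$ is continuous, and \eqref{eq:kkt} keeps its values away from the boundary. Its fixed points are the RQE, which therefore exist by Brouwer's theorem. Put $S_\nu(x,x')=\langle\nabla\nu(x)-\nabla\nu(x'),x-x'\rangle$.

\begin{lemma}\label{lem:compare}
Let $(x,p)$ and $(x',p')$ solve \eqref{eq:kkt} for $y$ and $y'$. Then
\begin{align}
\kappa_iS_\nu(x,x')&=\langle p-p',\log y-\log y'\rangle-J(p,p')&&\text{for KL},\label{eq:KL}\\
\kappa_iS_\nu(x,x')&\le h(y,y')&&\text{for reverse KL}.\label{eq:RKL}
\end{align}
\end{lemma}
\begin{proof}
Subtracting the two instances of \eqref{eq:kkt} gives
\begin{equation}\label{eq:id}
\kappa_iS_\nu(x,x')=\tau_i(x-x')^TR_i(p-p')=-\langle\nabla_pD(p,y)-\nabla_pD(p',y'),p-p'\rangle .
\end{equation}
For KL this is \eqref{eq:KL}. For reverse KL the right side is $\sum_b(y_b+y_b'-y_bp_b'/p_b-y_b'p_b/p_b')$, which is at most $\sum_b(y_b+y_b'-2\sqrt{y_by_b'})=h(y,y')$.
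\end{proof}

\section{Exact Conditions for Tractability of RQE}\label{sec:main}

In computational statements, $n$ and the positive rationals $\epsilon_i,\tau_i$ are fixed. The input consists of rational payoff matrices of total bit length $L$ and an accuracy $\delta\in(0,1)$. With $g_i$ as in Table~\ref{tab}, define
\[
\Gamma=\sum_{i=1}^n\frac1{1+g_i}.
\]
For two players, $\Gamma\le1$ is equivalent to $g_1g_2\ge1$.

\begin{theorem}\label{thm:main}
Let the penalty be KL or reverse KL.
\begin{enumerate}
\item[(a)] With log-barrier responses, a $\delta$-RQE can be computed in time $\poly(L,1/\delta)$, whatever the values of $\epsilon_i$ and $\tau_i$.
\item[(b)] With logit responses and $\Gamma\le1$, a $\delta$-RQE can be computed in time $\poly(L,1/\delta)$.
\item[(c)] With logit responses and $\Gamma>1$, computing a $\delta$-RQE is PPAD-hard, even when the payoffs and $1/\delta$ are polynomially bounded in the number of actions.
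\end{enumerate}
\end{theorem}

The two responses differ in how they react to unlikely actions. A log-barrier response is sensitive only to the boundedly many actions that carry substantial weight. We guess the probabilities of those actions and find the rest by iteration. A logit response can amplify changes in many unlikely actions at once, which is enough to build a circuit. The three parts are proved in Appendices~\ref{app:fptas}, \ref{app:unique} and~\ref{app:hard}, respectively.

\begin{theorem}\label{thm:unique}
In each of the four models, every game with real payoffs has a unique RQE if and only if $\Gamma\le1$. In that case the iteration $\pi\leftarrow B(\pi)$ converges to the RQE from every fully mixed profile. If $\Gamma<1$, it yields a $\delta$-RQE in time $\poly(L,\log(1/\delta))$.
\end{theorem}

The proof is in Appendix~\ref{app:unique}. With log-barrier responses and $\Gamma>1$, the question remains whether $1/\delta$ can be replaced by $\log(1/\delta)$. For two players with entropic risk this is possible for some distance past the uniqueness threshold, as we prove in Appendix~\ref{app:exact}.

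\begin{theorem}\label{thm:exact}
Let $n=2$, with the KL penalty and log-barrier responses.
\begin{enumerate}
\item[(a)] If $\kappa_1\kappa_2>1/144$, a $\delta$-RQE can be computed in time $\poly(L,\log(1/\delta))$.
\item[(b)] If $\kappa_1\kappa_2<1/144$, computing a $\delta$-RQE with $\delta$ given in binary is PPAD-hard.
\end{enumerate}
\end{theorem}

\begin{remark}[General penalties]
Theorem~3 of \cite{MPS} allows any jointly convex penalties $D_i$, with $1/\tau_i$ absorbed. It requires $\epsilon_1\epsilon_2\ge\xi_1\xi_2$, where $\xi_i\nu_{-i}-D_i(p,\cdot)$ is convex for all $p$. Suppose that these functions are $C^2$ and that responses and adversaries are fully mixed. Along the segment from $(p',y')$ to $(p,y)$, joint convexity gives
\[
-\dot p^T(\nabla^2_{pp}D_i)\dot p-\dot p^T(\nabla^2_{py}D_i)\dot y\le\tfrac14\dot y^T(\nabla^2_{yy}D_i)\dot y .
\]
Integrating and using \eqref{eq:id} yields $4\epsilon_iS_{\nu_i}(x,x')\le\xi_iS_{\nu_{-i}}(y,y')$. So two rounds of best responses contract $S_\nu$ when $16\epsilon_1\epsilon_2>\xi_1\xi_2$, in agreement with \cite{ZM26}. One can take $\xi_i=1/\tau_i$ for reverse KL with logit responses. Hence Theorem~\ref{thm:main}(c) shows that no tractability theorem of this general form can have a constant larger than $16$, unless PPAD is solvable in polynomial time.
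\end{remark}

\begin{remark}[More than two players]
The $n$-player theorem of \cite{MPS} assumes that the penalty is jointly convex in the adversary and the opponents' strategies. For $n\ge3$ the penalties in \eqref{eq:cost} do not have this property, because their zero set $\{p=\bigotimes_{j\neq i}\pi_j\}$ is not convex. Our proofs do not need it.
\end{remark}

\section{Extension to Markov Games}\label{sec:markov}

Consider a game with a finite state space $\mathcal S$, horizon $H$ and explicitly listed rewards $R_{i,t}(s,a)$. Player $i$ evaluates future costs through maps $\mathcal E_{i,t,s,a}:\R^{\mathcal S}\to\R$. We assume that these are monotone, commute with adding constants, vanish at $0$, and can be evaluated to any number of bits in polynomial time. Examples are the expectation and the entropic risk under a transition kernel. The costs of a Markov profile $\pi$ are defined by $V_{i,H+1}=0$ and
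\[
Q_{i,t}(s,a)=R_{i,t}(s,a)-\mathcal E_{i,t,s,a}(V_{i,t+1}),\qquad V_{i,t}(s)=f_i\big(\pi_{i,t}(s),\pi_{-i,t}(s)\big),
\]
where $f_i$ uses the payoff matrix $Q_{i,t}(s,\cdot)$. As in \cite{ZM25}, the regularizer is charged at every step. The profile is a $\delta$-RQE if no Markov deviation by a player $i$ lowers any $V_{i,t}(s)$ by more than $\delta$.

\begin{corollary}
Theorems~\ref{thm:main}, \ref{thm:unique} and~\ref{thm:exact} hold for finite-horizon Markov games, with the algorithms applied stage by stage.
\end{corollary}
\begin{proof}
The negative statements are the case $H=1$. An RQE must induce an RQE of every stage game, so uniqueness follows by backward induction.

For the algorithms, solve the stage games backwards to accuracy $\delta/(2H)$, rounding values and payoffs to within $\delta/(8H^2)$. The map $V_{i,t+1}\mapsto V_{i,t}$ is monotone and commutes with adding constants, so errors add along the horizon. The computed stage payoffs are thus within $\delta/(4H)$ of the true ones. Each stage is then solved to accuracy $\delta/H$, and a deviation gains at most $\delta$. Comparison with the uniform strategy gives $\|V_{i,t}\|_\infty\le\|Q_{i,t}\|_\infty+\epsilon_iA_i\log A_i+1$, so the stage games have polynomial bit length.
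\end{proof}

\section{Conclusion}

In the four models considered, we have found exactly which parameters make RQE tractable, and which make it unique, in all games. With log-barrier responses any fixed positive amount of risk aversion and noise gives tractability. With logit responses tractability ends where uniqueness does.

Our algorithms use best responses. We do not claim that arbitrary no-regret learners reach an RQE outside the range of \cite{MPS}. The algorithms for $\Gamma>1$ are centralized and have large exponents, which depend on $n$ and the $\kappa_i$. Theorem~\ref{thm:exact} leaves open the value $\kappa_1\kappa_2=1/144$, as well as its analogues for reverse KL and for more players.

\appendix

\section{Basic estimates}\label{app:basic}

Multiplying $f_i$ and $R_i$ by $\tau_i$ changes accuracies by a constant factor. So from now on $\tau_i=1$ and $\epsilon_i=\kappa_i$. Constants may depend on $n$ and the $\kappa_i$, but not on the game.

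\begin{lemma}\label{lem:elem}
Let $x,x'$ be fully mixed, with distances $h,d,J$, and let $\bar x=(x+x')/2$.
\begin{enumerate}
\item[(i)] $J\ge4h+h^2/3$, and $J\ge\sum_a(x_a-x'_a)^2/\bar x_a\ge\|x-x'\|_1^2$.
\item[(ii)] For logit, $S_\nu=J$. For the log-barrier, $S_\nu\ge\|\log x-\log x'\|^2$ and $S_\nu\ge8\sinh^2(d/4)$.
\item[(iii)] $\frac14\|x-x'\|_1^2\le h\le\KL(x\|x')$, and $h\le d^2/16$.
\item[(iv)] Over product distributions, $d$ is additive and $h$ is subadditive.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $s,t>0$ and $r=(s-t)/(s+t)$,
\[
(s^2-t^2)\log(s^2/t^2)=4(s-t)^2\,\frac{\operatorname{artanh}r}{r}\ge4(s-t)^2(1+r^2/3).
\]
Sum this over $(s,t)=(\sqrt{x_a},\sqrt{x_a'})$ and use $\sum(s-t)^4/(s+t)^2\ge h^2/\sum(s+t)^2\ge h^2/4$. For the second chain, bound the logarithmic mean by the arithmetic mean and apply Cauchy--Schwarz.

(ii) For the log-barrier, $S_\nu=\sum_a4\sinh^2(w_a/2)\ge\|w\|^2$, where $w=\log x-\log x'$. For the other bound, keep the largest and smallest $w_a$ and use that $\sinh^2$ is even and convex.

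(iii) The first chain is standard. The function $\phi(t)=\log\sum_ax_a^t(x_a')^{1-t}$ vanishes at $0$ and $1$, and $\phi''\le d^2/4$ because $\phi''$ is a variance of $w$. Hence $h=2(1-e^{\phi(1/2)})\le-2\phi(1/2)\le d^2/16$.

(iv) Oscillations add, and $1-h/2$ is multiplicative.
\end{proof}

The right side of \eqref{eq:KL} is at most $\frac12\|p-p'\|_1d(y,y')-\|p-p'\|_1^2$. Together with (iii), this shows that for both penalties
\begin{equation}\label{eq:16}
\kappa_iS_\nu(B_i(y),B_i(y'))\le d(y,y')^2/16 .
\end{equation}
Let $x=B_i(y)$. Since the risk term is convex, every $x'$ satisfies
\begin{equation}\label{eq:breg}
f_i(x',y)-f_i(x,y)\ge\kappa_i\big(\nu(x')-\nu(x)-\langle\nabla\nu(x),x'-x\rangle\big).
\end{equation}
For the log-barrier, \eqref{eq:kkt} says that $\kappa_i/x_a+(R_ip)_a$ does not depend on $a$. Averaging over $a\sim x$ gives
\begin{equation}\label{eq:low}
x_a\ge\kappa_i/(\kappa_iA_i+2\max|R_i|).
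\end{equation}

\begin{lemma}\label{lem:cert}
Let $\pi'=B(\pi)$. For KL, $\pi'$ is a $\delta$-RQE with $\delta=2\sum_jd(\pi_j,\pi_j')$. For reverse KL, it is a $\delta$-RQE with $\delta=O(L\max_j\|\pi_j-\pi'_j\|_1^{1/2})$.
\end{lemma}
\begin{proof}
Let $y=\pi_{-i}$ and $y'=\pi'_{-i}$. Player $i$ can gain at most $2\sup_x|f_i(x,y)-f_i(x,y')|$ by deviating. For KL, the formula for entropic risk bounds the supremum by $d(y,y')$.

For reverse KL put $X=R_i^Tx$. The inequality $\log s\le s-1$, with $s=p_b(\mu+X_b)/y_b$, bounds the risk term by $\mu-1-\sum_by_b\log(\mu+X_b)$ for every $\mu>-\min X$. Equality holds for the multiplier $\mu$ with $\mu+X_b=y_b/p_b$ at the maximizer $p$, and these numbers lie in $(0,1+\osc X]$. Put $t=\|y-y'\|_1$ and use $\mu+t$ in the bound for $y'$. This gives
\[
f_i(x,y')-f_i(x,y)\le t\big(1+|\log t|+\log(3+\osc X)\big)=O(L\sqrt t).
\]
The same holds with $y$ and $y'$ exchanged.
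\end{proof}

\paragraph{Finite precision.}
The function $f_i(\cdot,y)$ is $\kappa_i$-strongly convex. It can be evaluated by an explicit formula or by the minimization over $\mu$ above. The ellipsoid method \cite{GLS} therefore computes $B_i(y)$ to $b$ bits in time polynomial in $L$, $b$ and the size of $y$. By \eqref{eq:low}, the same holds for $\log B_i(y)$ with the log-barrier. Our algorithms iterate, polynomially often, maps that are $O(1)$-Lipschitz in $\sqrt h$ or in logarithmic coordinates. So polynomially many bits suffice throughout. By \eqref{eq:low} and the continuity estimates just proved, they also suffice for the output. We suppress these rounding errors.

\section{Proof of Theorem~\ref{thm:unique} and Theorem~\ref{thm:main}(b)}\label{app:unique}

Put $c_i=1/(1+g_i)$, so that $c_ig_i=1-c_i$ and $\sum_ic_i=\Gamma$.

\paragraph{Step 1: convergence when $\Gamma\le1$.}
KL with logit responses has $\Gamma=n$, so it does not occur here. Let $\ell=h$ for reverse KL, and let $\ell=d$ for KL with the log-barrier. Given two profiles, put $\ell_i=\ell(\pi_i,\pi_i')$ and $\tilde\ell_i=\ell(B_i(\pi_{-i}),B_i(\pi'_{-i}))$. By \eqref{eq:RKL}, \eqref{eq:16} and Lemma~\ref{lem:elem}, the sum $\sum_{j\ne i}\ell_j$ is at least
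\[
\kappa_i(4\tilde\ell_i+\tilde\ell_i^2/3),\qquad 8\kappa_i\sinh^2\big(\tilde\ell_i^{1/2}\big),\qquad 4\sqrt{8\kappa_i}\,\sinh(\tilde\ell_i/4)
\]
for reverse KL with logit, reverse KL with the log-barrier, and KL with the log-barrier, respectively. Since $h\le2$, all three cases give
\[
g_i(\tilde\ell_i+\tilde\ell_i^3/96)\le\sum_{j\ne i}\ell_j .
\]
We take a weighted sum, as in Dobrushin's uniqueness argument. Put $V=\sum_i(1-c_i)\ell_i$ and $\tilde V=\sum_i(1-c_i)\tilde\ell_i$. Multiplying by $c_i$, summing, and applying H\"older's inequality yields
\[
\tilde V+\frac{\tilde V^3}{96n^2}\le\sum_j(\Gamma-c_j)\ell_j\le\Gamma V.
\]
After $t$ applications of $B$ to both profiles, we thus have $V_t\le\Gamma^tV_0$ and $tV_t^3\le96n^2V_0$.

Taking $\pi'$ to be an RQE proves convergence and uniqueness. Now take $\pi$ uniform and $\pi'=B(\pi)$. Then $V_0\le\poly(L)$, by $h\le2$ or by \eqref{eq:low}, and $V_t$ measures the distance between consecutive iterates. Lemma~\ref{lem:cert} gives both running times.

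\paragraph{Step 2: multiple equilibria when $\Gamma>1$.}
Give each player the actions $\pm1$. Fix $m\in(-1,1)$ and describe a strategy by its mean $m+s_i$. Regard $\nu$ as a function of the mean. Fix $u\in\R^n_{>0}$ and consider the profiles $s=\eta u$. The derivative of $\log\pi_{-i}(b)$ at $\eta=0$ is
\[
U_i(b)=\sum_{j\ne i}\frac{u_jb_j}{1+mb_j}.
\]
For $t\in[0,1]$ consider the payoffs
\[
R_i^t(a,b)=t(a-m)w_i(b)+\kappa_i\nu'(m)a+r_i(b).
\]
Let $q_i$ be the maximizer in \eqref{eq:cost} at $s=0$, which depends only on $r_i$. For reverse KL take $r_i=0$, so that $q_i=\pi_{-i}$. For KL we can make $q_i$ any fully mixed distribution by choosing $r_i$. Let $w_i$ be the positive multiple of $U_i-\E_{q_i}U_i$ with variance $\kappa_i\nu''(m)$ under $q_i$.

Let $m+\sigma_i(t,\eta)$ be the best response to $\eta u$. It satisfies $\kappa_i(\nu'(m+\sigma_i)-\nu'(m))=t\,\E_pw_i$, so $\sigma_i(t,0)=\sigma_i(0,\eta)=0$. Differentiate in $\eta$ at $t=1$, $\eta=0$. For both penalties, \eqref{eq:kkt} gives $\dot p/q_i=U_i-w_i\dot\sigma_i+\text{const}$. Hence
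\[
\kappa_i\nu''(m)\dot\sigma_i=\operatorname{Cov}_{q_i}(w_i,U_i)-\Var_{q_i}(w_i)\dot\sigma_i,
\qquad\text{so}\qquad
\dot\sigma_i=\Big(\frac{\Var_{q_i}U_i}{4\kappa_i\nu''(m)}\Big)^{1/2}.
\]
We have $\nu''(m)=1/(1-m^2)$ for logit and $\nu''(0)=2$ for the log-barrier. We can now arrange that $\dot\sigma_i>u_i$ for all $i$.
\begin{itemize}
\item For reverse KL, take $m=0$ and $u_j=\sqrt{c_j}$. Then $\dot\sigma_i^2=(\Gamma-c_i)/g_i>c_i$.
\item For KL with the log-barrier, take $m=0$ and $u_j=c_j$. As $q_i$ approaches the uniform distribution on $\{\one,-\one\}$, we get $\dot\sigma_i\to(\Gamma-c_i)/g_i>c_i$.
\item For KL with logit, take $u=\one$. In the same limit $\dot\sigma_i^2\to(n-1)^2/(4\kappa_i(1-m^2))$, which exceeds $1$ for $m$ near $1$.
\end{itemize}
Fix $\eta>0$ so small that $\sigma_i(1,\eta)>\eta u_i$ for all $i$. By continuity there are $t_i$ with $\sigma_i(t_i,\eta)=\eta u_i$. The game $(R_i^{t_i})_i$ has the two RQE $s=0$ and $s=\eta u$. \qed

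\section{Proof of Theorem~\ref{thm:main}(a)}\label{app:fptas}

For $z=(z_1,\dots,z_n)\in\prod_i\R^{\cA_i}$, let $\pi_i(z)\propto e^{z_i}$ and $T_i(z)=\log B_i(\pi_{-i}(z))$. By \eqref{eq:16} and Lemma~\ref{lem:elem}(ii), $T$ is $O(1)$-Lipschitz. By \eqref{eq:low}, $\|T\|\le\poly(L)$. By Lemma~\ref{lem:cert}, it suffices to find $z$ whose \emph{residual} $\|T(z)-z\|$ is at most a small multiple of $(\delta/L)^2$. The next lemma does this when $E=0$. The general case is needed in Appendix~\ref{app:exact}.

\begin{lemma}\label{lem:pin}
Let $F=T+E$, where $\|E(z)\|\le1$ for all $z$ and $E$ is $\frac14$-Lipschitz. For $\eta\in(0,1)$, one can find $z$ with $\|F(z)-z\|\le\eta$ using $\poly(L,1/\eta)$ operations and evaluations of $F$.
\end{lemma}

\begin{proof}
The map $F$ is continuous and bounded, so it has a fixed point $z^*$, and $\|z^*\|\le\poly(L)$. Put $\kappa=\min_i\kappa_i$. We may assume $\eta\le1/n$.

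\emph{Step 1: sensitivity at $z^*$.}
Let $z=z^*+u$ and $U_i(b)=\sum_{j\ne i}u_j(b_j)$. We claim that there are distributions $r_i$ on $\cA_{-i}$, independent of $u$, such that
\begin{equation}\label{eq:mgf}
\kappa_i\|T_i(z)-T_i(z^*)\|^2\le\log\E_{r_i}e^{U_i}-\E_{r_i}U_i .
\end{equation}
For KL, let $r_i$ be the adversary at $z^*$. By \eqref{eq:KL} and Lemma~\ref{lem:elem}(ii), the left side is at most $\langle p-r_i,U_i\rangle-\KL(p\|r_i)$. The maximum of this over $p$ is the right side. For reverse KL, let $r_i=\pi_{-i}(z^*)$. The right side is then $\KL(r_i\|\pi_{-i}(z))$, and \eqref{eq:RKL} and Lemma~\ref{lem:elem}(iii) prove the claim.

If $\|u\|_\infty\le1/n$, then $|U_i|\le1$, and the right side of \eqref{eq:mgf} is at most
\[
\E_{r_i}(e^{U_i}-1-U_i)\le\E_{r_i}U_i^2\le n\sum_{j\ne i}\E_{r_i}u_j(b_j)^2 .
\]
Hence there are weights $w_a\ge0$, one for each coordinate of $z$, with $\sum_aw_a\le n^3/\kappa$ and
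\begin{equation}\label{eq:weights}
\|F(z^*+u)-z^*\|\le\tfrac14\|u\|+\Big(\sum_aw_au_a^2\Big)^{1/2}\qquad\text{whenever }\|u\|_\infty\le1/n .
\end{equation}

\emph{Step 2: a starting point.}
For arbitrary $u$, the right side of \eqref{eq:mgf} is at most $\osc U_i\le2n\|u\|$. With $K=2n^2/\kappa$, this gives
\[
\|F(z^*+u)-z^*\|\le\sqrt{K\|u\|}+\tfrac14\|u\|\le K+\tfrac12\|u\|.
\]
So $O(\log L)$ iterations of $F$ from $0$ give a point $z^0$ with $\|z^0-z^*\|\le3K$.

\emph{Step 3: guessing a few coordinates.}
Let $S^*$ consist of the coordinates $a$ with $w_a>1/16$ or $|z^0_a-z_a^*|>1/(2n)$. Its size is at most the constant $k=16n^3/\kappa+36n^2K^2$. Enumerate all sets $S$ of at most $k$ coordinates and, for $a\in S$, all values $\hat z_a\in z_a^0+\eta\mathbb Z$ within $3K$ of $z_a^0$. For each of these polynomially many guesses, let $\Pi$ be the projection onto the box
\[
\{z:\ z_a=\hat z_a\text{ for }a\in S,\quad |z_a-z_a^0|\le1/(2n)\text{ for }a\notin S\},
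\]
and iterate $z\leftarrow\Pi F(z)$ from $\Pi z^0$.

One guess has $S=S^*$ and $|\hat z_a-z_a^*|\le\eta$ on $S$. Every point of its box satisfies $\|z-z^*\|_\infty\le1/n$, and projection moves no coordinate outside $S$ away from $z_a^*$. By \eqref{eq:weights},
\[
\|\Pi F(z)-z^*\|\le\tfrac12\|z-z^*\|+\big(\sqrt k+\sqrt{n^3/\kappa}\big)\eta .
\]
After $O(\log(L/\eta))$ steps, this run is within $O(\eta)$ of $z^*$ and so has residual $O(\eta)$. Return the endpoint with the smallest residual, having first decreased $\eta$ by a constant factor.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(c)}\label{app:hard}

The following problem is PPAD-hard \cite[Theorem 4.23]{DFHM}. Given a directed graph on $N$ vertices with all in-degrees and out-degrees at most two, find $\xi\in[0,1]^N$ such that for every vertex $v$,
\begin{equation}\label{eq:thr}
\sum_{v'\to v}\xi_{v'}>0.6\ \Rightarrow\ \xi_v\le0.1,\qquad
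\sum_{v'\to v}\xi_{v'}<0.4\ \Rightarrow\ \xi_v\ge0.9 .
\end{equation}
Our game computes a small multiple of $\sum_{v'\to v}\xi_{v'}-1/2$ and passes it through a chain of amplifiers.

For reverse KL, put $\psi(s)=1/(1+s)$ for $s>-1$, and $\Lambda=1$. For KL, put $\psi(s)=e^{-s}$ and let $\Lambda$ be a large constant. Set $k_i=\kappa_i/\Lambda$ and $u_i=(1+4k_i)^{-1/2}$. Then $\|u\|>1$, by the hypothesis $\Gamma>1$ in the first case and by the choice of $\Lambda$ in the second.

\paragraph{Step 1: an amplifier.}
For $j\ne i$ put $w_{ij}=\sqrt{k_i}\,u_j/\|u_{-i}\|$. For $Y\in\R^n_{>0}$, let $\Phi_i(Y)$ be the root $X>0$ of
\begin{equation}\label{eq:amp}
k_i\log X+\sum_{j\ne i}w_{ij}\big(Y_j\,\psi(w_{ij}(1-X))-1\big)=0 .
\end{equation}
On its interval of definition, the left side has positive derivative in $X$ and runs from $-\infty$ to $\infty$. So $\Phi_i$ is well defined and smooth. It is strictly decreasing in each $Y_j$ with $j\ne i$, and it is at most $\exp(\sum_jw_{ij}/k_i)$. Also $\Phi(\one)=\one$. For odd $M$, let $\varphi_M(s)$ be the second coordinate of $\Phi^M(\one+se_1)$. This is a nonincreasing function of $s$.

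\begin{lemma}\label{lem:amp}
There are $s_1>0$ and $\varphi_-<1<\varphi_+$ such that every $\varphi_M$ maps $[-s_1,s_1]$ into $[\varphi_-,\varphi_+]$. For $0<s\le s_1$, we have $\varphi_M(s)\to\varphi_-$ and $\varphi_M(-s)\to\varphi_+$ as $M\to\infty$.
\end{lemma}
\begin{proof}
We have $\psi(0)=1$, $\psi'(0)=-1$ and $\|u_{-i}\|^2>1-u_i^2=4k_iu_i^2$. Implicit differentiation gives
\[
-(D\Phi(\one)u)_i=\frac{\sum_jw_{ij}u_j}{k_i+\sum_jw_{ij}^2}=\frac{\|u_{-i}\|}{2\sqrt{k_i}}>u_i .
\]
The map $\Psi=\Phi^2$ preserves the coordinatewise order, and its image lies in a compact subset of $\R^n_{>0}$. Since $-D\Phi(\one)$ has nonnegative entries, $D\Psi(\one)u>u$. So there are $\gamma>1$ and $s_0>0$ such that
\[
\Psi(\one+su)\ge\one+\gamma su,\qquad\Psi(\one-su)\le\one-\gamma su\qquad(0\le s\le s_0).
\]
The orbits of $\one\pm s_0u$ are therefore monotone and converge to fixed points $H^\pm$ of $\Psi$. Suppose $Y\le H^+$ and every coordinate of $Y$ exceeds $1$. Its orbit stays below $H^+$ and eventually dominates $\one+s_0u$, so it converges to $H^+$. The symmetric statement holds for $H^-$.

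Put $s_1=s_0u_1$ and $\varphi_\mp=\Phi_2(H^\pm)$. For $|s|\le s_1$ we have $H^-\le\one+se_1\le H^+$, which gives the range of $\varphi_M$. If $n\ge3$ and $s\neq0$, every coordinate of $\Psi(\one+se_1)-\one$ has the sign of $s$, and the limits follow. If $n=2$, the second coordinate of $\Phi^M(Y)$ depends only on $Y_1$. We may then replace $\one+se_1$ by $\one+(s/u_1)u$, and the limits follow again.
\end{proof}

Fix rationals $l<\varphi_-$ and $r>\varphi_+$ such that $\varphi_--l$ and $r-\varphi_+$ are less than $(r-l)/20$.

\paragraph{Step 2: the game.}
We will choose a constant $\eta\in(0,1/8]$, and after it an odd constant $M$. Put $m=N^2$. Each player has an idle action $0$ and an action $(v,t)$ for each vertex $v$ and $0\le t\le M$. The \emph{outcome} $\omega$ of a joint action $b\in\cA_{-i}$ is $(j,v,t)$ if opponent $j$ plays $(v,t)$ and all other opponents are idle. Otherwise the outcome is $*$. Define
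\begin{align*}
W_i\big((v,t),(j,v,t-1)\big)&=-w_{ij}&&(j\ne i,\ 1\le t\le M),\\
W_1\big((v,0),(2,v',M)\big)&=\eta&&(v'\to v),\\
\beta_1(v,0)&=\eta\big((1-l)\deg_{\rm in}(v)-(r-l)/2\big).
\end{align*}
All other $W_i(a,\omega)$ and $\beta_i(a)$ are zero. If $b$ has outcome $\omega$, set
\[
R_i(a,b)=mW_i(a,\omega)-1_{\omega\ne*}\Big(\log\Lambda+\sum_{a'}W_i(a',\omega)\Big)-1_{a\ne0}\Big(\kappa_i\log m+\Lambda\sum_{\omega'}W_i(a,\omega')-\Lambda\beta_i(a)\Big).
\]
The game has polynomial size, and its payoffs are $O(N^2)$. We will decode any $N^{-3}$-RQE $\pi$. Rounding payoffs by $\delta$ changes costs by at most $\delta$, so it then suffices to solve a rational game to accuracy $\delta=N^{-3}/3$.

Fix a player $i$. Let $y=\pi_{-i}$, let $x=B_i(y)$, and let $p$ be the adversary. Write $y_\omega,p_\omega$ for the probabilities of outcomes. For $a\ne0$ and $\omega\ne*$, put
\[
X_a=mx_a,\qquad Y_\omega=my_\omega,\qquad P_\omega=mp_\omega/\Lambda,\qquad Z_{i,a}=m\pi_i(a).
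\]
Conditions \eqref{eq:kkt} say that for some scalar $\lambda$,
\begin{gather}
k_i\log(X_a/x_0)=\beta_i(a)+\sum_\omega W_i(a,\omega)(P_\omega-1),\label{eq:row}\\
P_\omega=Y_\omega\,\psi\Big(\lambda+\sum_aW_i(a,\omega)(X_a-1)\Big),\qquad p_*=y_*\psi(\lambda).\label{eq:col}
\end{gather}
Below, $o(1)$ refers to $N\to\infty$ with $\eta$ and $M$ fixed, uniformly over graphs, equilibria and indices. The constants in $O(\cdot)$ do not depend on $\eta$ or $M$, once $N$ is large. By \eqref{eq:breg}, $h(\pi_i,x)\le\KL(\pi_i\|x)\le N^{-3}/\kappa_i$. Hence
\begin{equation}\label{eq:close}
\sqrt{Z_{i,a}}=\sqrt{X_a}+o(1).
\end{equation}

\paragraph{Step 3: the normalizations are negligible.}
For $i\ne1$ all weights are nonpositive, so \eqref{eq:row} gives $X_a=O(1)$, and then $Z_{i,a}=O(1)$. Player $1$ therefore has $Y_\omega=O(1)$ and $y_*=1-o(1)$. Since $\psi(\lambda)\le1/y_*$, that player has $\lambda\ge-o(1)$. For outcomes with $t=M$, the sum in \eqref{eq:col} is at least $-2\eta\ge-1/4$, so $P_\omega=O(1)$. Only these outcomes have positive weights, so $X_a=O(1)$ for player $1$ too.

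Thus, for every player, $x_0$ and $y_*$ are $1-o(1)$, $\lambda\ge-o(1)$, and $Y_{(j,v,t)}=Z_{j,(v,t)}+o(1)=O(1)$. As before, $P_\omega=O(1)$ when $t=M$. An outcome $\omega=(j,v,t)$ with $t<M$ has nonzero weight only in the row $a=(v,t+1)$. If $w_{ij}P_\omega>\sum_{j'}w_{ij'}$, then \eqref{eq:row} gives $X_a<1$, and \eqref{eq:col} gives $P_\omega\le Y_\omega\psi(\lambda)$. So all $P_\omega$ are $O(1)$. It follows that $p_*=1-o(1)$, that $\lambda=o(1)$, and by \eqref{eq:row} that $1/X_a=O(1)$.

\paragraph{Step 4: decoding.}
Let $Z^{v,t}=(Z_{i,(v,t)})_{i\le n}$. For $t\ge1$, substituting \eqref{eq:col} into \eqref{eq:row} gives \eqref{eq:amp}, with $\log(X/x_0)$ in place of $\log X$ and with $\lambda$ added to the argument of $\psi$. The root depends continuously on $(Y,x_0,\lambda)$, and these stay in a compact set. By Step~3 and \eqref{eq:close},
\[
Z^{v,t}=\Phi(Z^{v,t-1})+o(1).
\]
Also $Z^{v,0}=\one+s_ve_1+o(1)$, where $1+s_v$ is the value of $X_{(v,0)}$ for player $1$. Define
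\[
\xi_v=(Z_2^{v,M}-l)/(r-l).
\]
By \eqref{eq:row}, $s_v=O(\eta)+o(1)$. Then \eqref{eq:col} gives $P_{(2,v',M)}=Z_2^{v',M}+O(\eta)+o(1)$ for player $1$. Substituting this back into \eqref{eq:row},
\[
k_1s_v=\eta(r-l)\Big(\sum_{v'\to v}\xi_{v'}-\frac12\Big)+O(\eta^2)+o(1).
\]
Put $s_2=\eta(r-l)/(20k_1)$. Choose $\eta$ so small that $s_2\le s_1$ and, for large $N$, we have $|s_v|\le s_1$ and the two hypotheses in \eqref{eq:thr} imply $s_v\ge s_2$ and $s_v\le-s_2$, respectively. By Lemma~\ref{lem:amp}, choose $M$ so that $\varphi_M(\pm s_2)$ is within $(r-l)/30$ of $\varphi_\mp$.

Since $Z_2^{v,M}=\varphi_M(s_v)+o(1)$, the vector $\xi$ lies in $[0,1]^N$ and satisfies \eqref{eq:thr} for large $N$. Smaller graphs can be padded with isolated vertices. \qed

\section{Proof of Theorem~\ref{thm:exact}}\label{app:exact}

\subsection{The algorithm for $\kappa_1\kappa_2>1/144$}

We show that the fixed-point problem for the map $T$ of Appendix~\ref{app:fptas} is locally one-dimensional. We then use Lemma~\ref{lem:pin}, at constant accuracy only, to find an interval on which to bisect.

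\paragraph{Step 1: three estimates.}
Let $p(z)=(p_1(z),p_2(z))$ be the adversaries at $z$. For two points $z,z'$ put $u=z-z'$, and abbreviate $p_i=p_i(z)$, $p_i'=p_i(z')$ and $\bar p_i=(p_i+p_i')/2$. By \eqref{eq:KL}, Lemma~\ref{lem:elem} and Cauchy--Schwarz,
\begin{equation}\label{eq:var}
\kappa_i\|T_i(z)-T_i(z')\|^2\le\langle p_i-p_i',u_{-i}\rangle-\sum_b\frac{(p_i-p_i')_b^2}{\bar p_{i,b}}\le\tfrac14\Var_{\bar p_i}(u_{-i}).
\end{equation}
The middle term is nonnegative, so $\|p_i-p_i'\|_1\le\|u\|$.

Next let $r\le1$. If $\|p_i-p_i'\|_\infty\le2r$, then $\|p_i-p_i'\|\le2\sqrt r$, and the middle term of \eqref{eq:var} is at most $2\sqrt r\|u\|$. Consequently
\begin{equation}\label{eq:near}
\|T(z)-z\|\le r,\quad\|T(z')-z'\|\le r,\quad\|p(z)-p(z')\|_\infty\le2r\quad\Longrightarrow\quad\|z-z'\|=O(\sqrt r).
\end{equation}

Finally, for a distribution $q$, let $\lambda_1(q)\ge\lambda_2(q)$ be the two largest eigenvalues of the covariance matrix $M_q=\operatorname{diag}(q)-qq^T$. We claim that
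\begin{equation}\label{eq:ninth}
\lambda_1(q)\lambda_2(q)\le1/9 .
\end{equation}
Let $v,v'$ be orthonormal. The function $q\mapsto\Var_qv+\Var_qv'$ is affine on each polytope of distributions with $\E_qv$ and $\E_qv'$ fixed. A vertex $q$ of this polytope has at most three nonzero entries, so the value there is at most $\operatorname{tr}M_q=1-\|q\|^2\le2/3$. Thus $\lambda_1+\lambda_2\le2/3$, which gives \eqref{eq:ninth}.

\paragraph{Step 2: local reduction to one variable.}

\begin{lemma}\label{lem:chart}
There are constants $\varrho\in(0,\frac14]$ and $C\ge1$ with the following property. Let $F=T+E$, where $E$ is $\varrho$-Lipschitz, and let $\|F(z^\circ)-z^\circ\|\le\varrho$. Then one can compute a unit vector $e$ and $C$-Lipschitz functions $z(t),\phi(t)$ on $[-\varrho,\varrho]$ such that $F(z(t))-z(t)=\phi(t)e$, and
\begin{equation}\label{eq:chart}
|\phi(\langle e,z-z^\circ\rangle)-\beta|\le C\|F(z)-z-\beta e\|\qquad\text{for all }\beta\in\R,\ \|z-z^\circ\|\le\varrho .
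\end{equation}
Evaluating these functions to $b$ bits takes $O(b)$ evaluations of $F$.
\end{lemma}
\begin{proof}
Let $q_i=p_i(z^\circ)$. By \eqref{eq:ninth}, one of $\lambda_2(q_1)\lambda_1(q_2)$ and $\lambda_1(q_1)\lambda_2(q_2)$ is at most $1/9$. By symmetry assume it is the first. Let $e=(0,v)$, where $v$ is a top unit eigenvector of $M_{q_1}$. For a small constant $\rho>0$, define $a_1,a_2>0$ by
\[
a_1^2=\frac{\lambda_2(q_1)+4\rho}{4\kappa_1},\qquad a_2^2=\frac{\lambda_1(q_2)+4\rho}{4\kappa_2}.
\]
Since $144\kappa_1\kappa_2>1$, we can fix $\rho$ so that $a_1a_2\le\gamma^2$ for a constant $\gamma<1$.

Let $z,z'$ be within $\rho$ of $z^\circ$, with $u=z-z'$ orthogonal to $e$. Then $\|M_{\bar p_i}-M_{q_i}\|\le3\rho$, so \eqref{eq:var} gives $\|T_i(z)-T_i(z')\|\le a_i\|u_{-i}\|$. The slack in these inequalities allows the eigenvalues and $v$ to be computed approximately. In the norm $|u|^2=a_2\|u_1\|^2+a_1\|u_2\|^2$, we obtain $|T(z)-T(z')|\le\gamma|u|$. This norm is equivalent to the Euclidean norm up to constants, and the orthogonal projection $\Pi$ onto $e^\perp$ does not increase it.

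Fix a $|\cdot|$-ball $\mathcal B\subset e^\perp$ about $0$, of constant radius, on which $\|w\|\le\rho/2$. For small $\varrho$ and $|t|\le\varrho$, the map
\[
G_t(w)=\Pi\big(F(z^\circ+te+w)-z^\circ\big)
\]
is a $\frac{1+\gamma}2$-contraction on $\mathcal B$. It maps $\mathcal B$ into itself because $G_t(0)=O(\varrho)$. Let $w(t)$ be its fixed point, and put $z(t)=z^\circ+te+w(t)$. Then $F(z(t))-z(t)$ is a multiple $\phi(t)e$ of $e$, and both functions are $O(1)$-Lipschitz.

If $z=z^\circ+te+w$ is within $\varrho$ of $z^\circ$, with $w\perp e$, then $w\in\mathcal B$ and $G_t(w)-w=\Pi(F(z)-z-\beta e)$. By contraction, $\|z-z(t)\|=O(\|F(z)-z-\beta e\|)$. Since $F$ is Lipschitz, \eqref{eq:chart} follows.
\end{proof}

\paragraph{Step 3: perturbing the map.}
Fix $r\le\varrho$ so small that the bound in \eqref{eq:near} is at most $\varrho$. For each \emph{label} $\ell\in r\mathbb Z^{A_1+A_2}$, define the $(1/r)$-Lipschitz function
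\[
\chi_\ell(z)=\max\{0,\ 2/3-\|p(z)-\ell\|_\infty/r\}.
\]
At every $z$, some label has $\chi_\ell(z)\ge1/6$. If $\chi_\ell(z)>0$, then $\ell$ vanishes in each coordinate where $p(z)$ is at most $r/3$. There are at most $6/r$ other coordinates, each allowing at most two values. So at most $K=2^{6/r}$ of the $\chi_\ell$ are nonzero at any point, and only $\poly(L)$ of them are ever nonzero.

Fix constants $c,\eta_0>0$ with
\[
2cK/r\le\varrho,\qquad(1+2C)^{K+1}\eta_0<c/7.
\]
In particular $\eta_0\le c\le cK\le r/2$. Let $\eta>0$ be a working accuracy, to be chosen below. Start with $F_0=T$, and do the following for $k=0,1,\dots$
\begin{enumerate}
\item Use Lemma~\ref{lem:pin} to find $z^k$ with $\|F_k(z^k)-z^k\|\le\eta_0$. Choose a label $\ell_k$ with $\chi_{\ell_k}(z^k)\ge1/7$.
\item If $\ell_k$ was chosen before, stop and put $m=k$.
\item Otherwise apply Lemma~\ref{lem:chart} to $F_k$ and $z^k$, obtaining $e_k$ and $\phi_k$. Reverse the sign of $e_k$ if necessary so that $\phi_k(0)\ge-\eta$. Put $F_{k+1}=F_k+c\chi_{\ell_k}e_k$.
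\end{enumerate}
The labels used in the perturbations are distinct. Hence $F_k-T$ is bounded by $cK$ and is $(2cK/r)$-Lipschitz, so both lemmas apply. Moreover $m\le\poly(L)$.

\paragraph{Step 4: removing the perturbations.}
For $k=m-1,\dots,0$, we turn a point $z$ with $\|F_{k+1}(z)-z\|\le\varepsilon$ into an approximate fixed point of $F_k$. We start with $z=z^m$ and $\varepsilon=\eta_0$. Put $\beta=c\chi_{\ell_k}(z)$, so that
\[
\|F_k(z)-z+\beta e_k\|\le\varepsilon .
\]
The next two cases overlap, so finite precision identifies one that holds.
\begin{itemize}
\item If $\beta\le2C\varepsilon$, keep $z$ and replace $\varepsilon$ by $\varepsilon+\beta$.
\item If $\beta>C\varepsilon$, then $\varepsilon\le c$ and $\chi_{\ell_k}(z)>0$. So \eqref{eq:near} applies to $z$ and $z^k$, and gives $\|z-z^k\|\le\varrho$. By \eqref{eq:chart}, $\phi_k(t)\le-\beta+C\varepsilon<0$ at $t=\langle e_k,z-z^k\rangle$. Since $\phi_k(0)\ge-\eta$, bisection finds a point where $|\phi_k|\le2\eta$ in $O(\log(1/\eta))$ steps. Replace $z$ by the corresponding point of the curve, and $\varepsilon$ by $3\eta$.
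\end{itemize}
The second case is used at least once. Otherwise $z=z^m$ throughout, and $\varepsilon$ changes at most $K$ times, by a factor of at most $1+2C$ each time. Then $2C\varepsilon<c/7$ throughout, whereas $\beta\ge c/7$ at the index $k$ with $\ell_k=\ell_m$.

The final point therefore satisfies $\|T(z)-z\|\le3\eta(1+2C)^m$. By Lemma~\ref{lem:cert}, it suffices to take $\log(1/\eta)=\poly(L)+\log(1/\delta)$. \qed

\subsection{Hardness for $\kappa_1\kappa_2<1/144$}

The following problem is PPAD-hard \cite{DFS}, strengthening \cite{Mehta}. The input is a circuit for a map $G:[0,1]^2\to[0,1]^2$, built from rational constants, $+$, $\max$ and multiplication by rational constants. The task is to find $\lambda$ with $\|G(\lambda)-\lambda\|_\infty\le1/10$.

We write $O^*(\cdot)$ for bounds that hide a factor $2^{\poly}$ in the size of the circuit. The parameter $\theta=2^{-\poly}$ is chosen last, small compared with all these factors, and $\zeta=\theta^4$.

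\paragraph{Step 1: the circuit as a linear program.}
This step follows \cite{Mehta}. Rewrite the circuit as
\[
v_k=\max\{0,\ell_k(\lambda,v_1,\dots,v_{k-1})\},\qquad k=1,\dots,m,
\]
with affine functions $\ell_k$ and output $v_{\rm out}=(v_{m-1},v_m)$. Let $v(\lambda)$ be the vector of gate values, an $O^*(1)$-Lipschitz function of $\lambda\in[0,1]^2$. Let $Q=O^*(1)$ exceed all gate values and the absolute values of all coefficients by at least $1$. Define the polytope
\[
\mathcal K=\{(\lambda,v):\ \lambda\in[0,1]^2,\ \ 0\le v_k\le Q,\ \ v_k\ge\ell_k(\lambda,v_1,\dots,v_{k-1})\}.
\]
Write its defining inequalities as $\mathsf g_b\le0$ for $b=4,\dots,A_2$. Adding a small slack to each gate in turn at $\lambda=(\frac12,\frac12)$ gives a point where all $\mathsf g_b\le-2^{-\poly}$. Moving towards this point shows that
\begin{equation}\label{eq:slack}
\text{every point with all $\mathsf g_b\le\zeta$ is within $O^*(\zeta)$ of a point with all $\mathsf g_b\le-\zeta$.}
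\end{equation}
For $(\lambda,v)\in\mathcal K$ put $s=v-v(\lambda)$. Then $s_k\ge-Q\sum_{j<k}|s_j|$, so $s_k\ge|s_k|-2Q\sum_{j<k}|s_j|$. With $c_k=(1+2Q)^{m-k}$ this gives $\langle c,s\rangle\ge\|s\|_1$. Hence the function $W(v)=\frac12\|v\|^2+2Q\langle c,v\rangle$ satisfies
\begin{equation}\label{eq:sharp}
W(v)-W(v(\lambda))\ge\|v-v(\lambda)\|_1\qquad\text{on }\mathcal K .
\end{equation}

\paragraph{Step 2: the game.}
Let $A_1=m+3$, and write $\pi_i=(\one+\zeta\xi_i)/A_i$ with $\xi_i\perp\one$. Identify $\R^2$ isometrically with the vectors that are supported on the first three actions and sum to zero, in the same way for both players. Extend this to orthonormal coordinates on $\one^\perp$.

Choose $\alpha\in(0,\pi/2)$ with $\cos\alpha=12\sqrt{\kappa_1\kappa_2}$, which is possible by hypothesis. In these coordinates write $\xi_2=(\mu,\mu')$ with $\mu\in\R^2$. Parametrize $\xi_1$ linearly and bijectively by $(\lambda,v)$:
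\[
\xi_1=(o,o',\theta v_1,\dots,\theta v_{m-2}),\qquad o=\lambda\cos\alpha+\theta v_{\rm out}\sin\alpha,\qquad o'=-\lambda\sin\alpha+\theta v_{\rm out}\cos\alpha .
\]
Then $\|\xi_1\|^2=\|\lambda\|^2+\theta^2\|v\|^2$. As $t_i$ ranges over $(0,\sqrt{3\kappa_i}]$, the number $\gamma_i=t_i/(3\kappa_i+t_i^2)$ ranges over $(0,1/\sqrt{12\kappa_i}]$. We can therefore choose $t_1,t_2$ so that
\[
\gamma_1\gamma_2=1/(\cos\alpha+\theta\sin\alpha).
\]
Every affine function of $\pi_i$ can be realized as an entry of $R_i^T\pi_i$. Regarding $\lambda$ and $\mu$ as vectors indexed by the first three actions, define the payoffs by
\[
(R_1^T\pi_1)_b=\begin{cases}\zeta t_1\lambda_b-2Q\kappa_1\zeta^2\theta^2\langle c,v\rangle&b\le3,\\-\zeta^{-2}\mathsf g_b(\lambda,v)&b>3,\end{cases}
\qquad
(R_2^T\pi_2)_b=\begin{cases}\zeta t_2\mu_b&b\le3,\\\zeta^{-2}&b>3.\end{cases}
\]
We will decode any $\zeta^3$-RQE. As in Appendix~\ref{app:hard}, the payoffs can then be rounded to polynomially many bits.

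\paragraph{Step 3: reduction to quadratic costs.}
By \eqref{eq:breg} and \eqref{eq:low}, $1/\pi_2(b)=O^*(\zeta^{-2})$ for every $b$. Player $1$ can achieve cost $O^*(1)$ with any point of $\mathcal K$. Its actual cost is at least $\log\pi_2(b)+\zeta^{-2}\mathsf g_b(\lambda,v)$ for each $b>3$. Hence all $\mathsf g_b(\lambda,v)\le\zeta$, and $\xi_1=O^*(1)$ by \eqref{eq:slack}.

Suppose both $\xi_i$ are $O^*(1)$, and omit the terms with $b>3$ from the entropic risk. Taylor expansion shows that $\zeta^{-2}f_i$ then equals $q_i+O^*(\zeta)$, up to a term independent of $\pi_i$, where
\[
q_1=\frac{\kappa_1}2\|\lambda\|^2+\frac16\|t_1\lambda-\mu\|^2+\kappa_1\theta^2W(v),\qquad
q_2=\frac{\kappa_2}2\|\xi_2\|^2+\frac16\|t_2\mu-o\|^2 .
\]
For player $2$, the omitted terms total at most $e^{-1/\zeta}$, so the expansion holds for the true cost. Apply it on the unit ball about the minimizer $(\gamma_2o,0)$ of $q_2$. Since $f_2$ is convex and $q_2$ is strongly convex, it follows that
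\begin{equation}\label{eq:mu}
\xi_2=(\gamma_2o,0)+O^*(\theta^2).
\end{equation}
For player $1$, the omitted terms can only increase the cost, and they total at most $e^{-1/\zeta}$ at points with all $\mathsf g_b\le-\zeta$. By \eqref{eq:slack}, $(\lambda,v)$ is within $O^*(\theta^4)$ of a point of $\mathcal K$ that minimizes $q_1$ over $\mathcal K$ up to $O^*(\theta^4)$. Replace $(\lambda,v)$ by this point. This preserves \eqref{eq:mu}.

\paragraph{Step 4: decoding.}
The first two terms of $q_1$ equal $\frac12(\kappa_1+t_1^2/3)\|\lambda-\gamma_1\mu\|^2$ up to a constant. Let $\lambda^0$ be the projection of $\gamma_1\mu$ onto $[0,1]^2$. Comparing with $(\lambda^0,v(\lambda^0))$ and using \eqref{eq:sharp} gives
\[
\frac{\kappa_1}2\|\lambda-\lambda^0\|^2+\kappa_1\theta^2\|v-v(\lambda)\|_1\le O^*(\theta^2)\|\lambda-\lambda^0\|+O^*(\theta^4).
\]
Thus $\lambda-\lambda^0$ and $v-v(\lambda)$ are both $O^*(\theta^2)$. Put $\omega=\theta\sin\alpha/(\cos\alpha+\theta\sin\alpha)$, which is $\Theta(\theta)$. By \eqref{eq:mu},
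\[
\gamma_1\mu=(1-\omega)\lambda+\omega G(\lambda)+O^*(\theta^2).
\]
The convex combination on the right lies in $[0,1]^2$. So it is within $O^*(\theta^2)$ of $\lambda^0$, and hence of $\lambda$. Dividing by $\omega$ gives $G(\lambda)-\lambda=O^*(\theta)$.

Since $G$ is $O^*(1)$-Lipschitz, the same bound holds for the value of $\lambda$ read from $\pi_1$ to polynomially many bits and clipped to the square. For small enough $\theta=2^{-\poly}$, this point solves the given instance. \qed

\end{document}
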